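\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\newcommand{\tO}{\widetilde{O}}
\newcommand{\size}[1]{\lVert #1\rVert}
\newcommand{\cell}{\mathrm{cell}}
\newcommand{\0}{\mathtt{0}}
\newcommand{\1}{\mathtt{1}}

\title{Founder Graphs Searched Without Repeat-Freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Founder graphs represent aligned sequences together with their recombinations. They support linear-time pattern matching if they are \emph{semi-repeat-free}. For arbitrary founder graphs the best known bound is quadratic (Ascone et al., WABI 2024), and a subquadratic algorithm has been found only for the special case of generalized degenerate strings (Gabory, 2026).
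We report all occurrences of a pattern of length $m$ in any founder graph with $L$ columns, edge set $E$, and total label length $N$ in deterministic time $\tO(N+|E|+\sqrt{Lm|E|})\subseteq\tO((N+|E|)\sqrt m)$. The starting point is the reduction of graph matches to single edges by Rizzo et al., which holds without repeat-freeness once the column of the match is fixed.
The factor $\sqrt m$ drops to $m^{1/3}$ if all labels have one length. The $\sqrt m$ bound also extends to deciding occurrence in elastic graphs where only the variable-length blocks are semi-repeat-free.
Then, we show that reporting with a polynomially smaller factor than $\sqrt m$ is as hard as truly subcubic Boolean matrix multiplication, already for binary generalized degenerate strings. Finally, we prove two lower bounds left open by Gabory and by Angrick et al., on indexing and on graphs with four blocks.
\\[1ex]\textbf{Keywords} founder graph, degenerate string, pattern matching, suffix tree, convolution, conditional lower bound
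\end{abstract}

\section{Introduction}
A pangenome is commonly stored as a graph with string labels, and a basic task is to find a pattern of length $m$ along its paths. This takes $O(N+m|E|)$ time, where $N$ is the total label length and $E$ is the edge set~\cite{ALL00}. Under the Orthogonal Vectors Hypothesis (OVH), the bound cannot be improved polynomially, even after polynomial-time indexing~\cite{EMTG23,EMT23}. One therefore looks for expressive classes of graphs that escape these lower bounds.

Cutting a multiple sequence alignment into $b$ segments gives a graph with $b$ blocks of nodes. It is a \emph{founder graph} if the alignment has no gaps, and an \emph{elastic} founder graph in general~\cite{MCENT20,Equietal23}. If each label occurs only at the start of its own block, the graph is \emph{semi-repeat-free} and can be indexed for linear-time queries. Rizzo, Equi, Norri, and M\"akinen~\cite{RENM23} showed that such an index needs to store only the edges: uniqueness of the labels forces matches of consecutive edges to share a node, and each edge is recognized with a forward and a backward suffix tree. However, the property rules out short blocks inside repeats.

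Without the property, matching in elastic graphs is quadratic under OVH~\cite{Equietal23}. Ascone et al.~\cite{Ascone24} classified the classes that lie between strings and elastic graphs. They obtained subquadratic algorithms when all labels have the same length. For founder graphs they obtained $O(bm+N+|E|)$ time, with no matching lower bound, and the same gap remained for \emph{generalized degenerate} (GD) strings~\cite{Alzamel18}, where consecutive blocks are completely connected. Gabory~\cite{Gabory26} recently solved the GD case in $\tO(N+\sqrt{LmN})$ time, where $L$ is the number of columns. That algorithm tests blocks independently and does not handle edges. Spelling out the edges as strings can inflate the input polynomially. To our knowledge, the bound of Ascone et al.\ is still the best published one for founder graphs (see also~\cite{Angrick26}), and no lower bound excludes near-linear time for either class.

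In this paper we close this gap, writing $\size G=N+|E|$ for the size of a graph:
\begin{itemize}
\item In Section~\ref{sect:main} we report all occurrences in an arbitrary founder graph in time $\tO(\size G+\sqrt{Lm|E|})\subseteq\tO(\size G\sqrt m)$. Once the column of a match is fixed, every founder graph has the uniqueness used in~\cite{RENM23}, so the match is decided edge by edge. Each edge is a pair of loci in the prefix tree and the suffix tree of the pattern, and this lets us treat all columns together. For GD strings, we replace $N$ under the root in Gabory's bound by the number of nodes.
\item In Section~\ref{sect:variants} we obtain $\tO(\size G\,m^{1/3})$ time when all labels have the same length, however large. We also decide occurrence in $\tO(\size G\sqrt m)$ time in elastic graphs whose variable-length blocks are semi-repeat-free. This class contains all founder graphs and all semi-repeat-free elastic founder graphs.
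\item In Section~\ref{sect:lower} we show that the occurrences of one pattern in one binary GD string can encode a Boolean matrix product. Hence the exponent $1/2$ is optimal for combinatorial reporting algorithms, under the usual conjecture on such products. We also show that the hypothesis on variable-length blocks is needed already for four blocks, answering a question of Angrick et al.~\cite{Angrick26}. Lastly, under OVH no polynomial-time index answers queries in $O(b^{O(1)}m^{1-\varepsilon}+m)$ time. This bound was claimed for elastic-degenerate strings by Gibney~\cite{Gibney20}; Gabory~\cite{Gabory26} found a gap in the proof and posed the bound as an open problem.
\end{itemize}
Section~\ref{sect:discussion} collects the results and states what they leave open.

\section{Definitions}\label{sect:definitions}

\paragraph{Strings}
We write $[x..y]$ for an integer interval and $Q[x..y]$ for a substring. The pattern is $Q[1..m]$, with $m\ge2$. The \emph{colexicographic} order compares strings from right to left.

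\paragraph{Model of computation}
We use the word RAM and an integer alphabet of polynomial size. Notation $\tO$ hides factors polylogarithmic in the input size. Algorithms are deterministic unless stated otherwise.

\paragraph{Founder graphs}
\begin{definition}[Block graph]
A \emph{block graph} $G=(V,E,\ell)$ has its nodes partitioned into non-empty \emph{blocks} $V^1,\dots,V^b$. Each edge goes from some $V^t$ to $V^{t+1}$, and is said to be at \emph{boundary} $t$. The labels $\ell(v)$ are non-empty strings, distinct within each block. A block is \emph{rigid} if its labels have a common length, its \emph{width}, and \emph{elastic} otherwise. A \emph{founder graph} is a block graph whose blocks are all rigid. A \emph{GD string} is a founder graph with all possible edges, which are not stored.
\end{definition}
We put $N=\sum_v|\ell(v)|$ and $\size G=N+|E|$. A string \emph{occurs} in $G$ if it is a substring of the concatenated labels of a path. We always take this path to be minimal, and we assume $m\le N$. Our algorithms do not need $G$ to come from an alignment.

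\begin{definition}[cf.~\cite{MCENT20,RENM23}]
Block $V^t$ is \emph{semi-repeat-free} if every occurrence in $G$ of a label of $V^t$ starts at the first character of a node of $V^t$.
\end{definition}

In a founder graph, let $k_t$ be the width of $V^t$, let $c_t=k_1+\dots+k_t$ with $c_0=0$, and let $L=c_b\le N$. Block $V^t$ occupies \emph{columns} $[c_{t-1}+1..c_t]$. Pattern $Q$ \emph{occurs at shift} $s\in[0..L-m]$ if some path spells $Q$ in columns $[s+1..s+m]$.

\begin{problem}[Founder graph matching]\label{prob:main}
Given a founder graph $G$ and a pattern $Q$ with $m\le L$, report all shifts at which $Q$ occurs.
\end{problem}

\paragraph{Basic tools}
Suffix trees, and structures returning the longest common prefix of two suffixes in constant time, are built in linear time~\cite{Farach97,Gusfield97}. The \emph{prefix tree} of a string is the suffix tree of its reverse. Planar points can be preprocessed in near-linear time to test in polylogarithmic time whether a rectangle is empty~\cite{BCKO08}. Two integer vectors of length $O(m)$ with polynomially bounded entries are convolved in $\tO(m)$ time by the fast Fourier transform (FFT).

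Following~\cite{RENM23}, the \emph{exclusive ancestor set} of a set of leaves in a tree is the smallest set of nodes whose subtrees contain exactly those leaves. These subtrees are disjoint. In a complete binary tree of height $h\ge1$, an interval of leaves has at most $2h$ exclusive ancestors, found in $O(h)$ time.

\section{Searching arbitrary founder graphs}\label{sect:main}
Our aim is to improve on the following result.
\begin{theorem}[Ascone et al.~\cite{Ascone24}]
One can decide in $O(bm+N+|E|)$ time whether $Q$ occurs in a founder graph.
\end{theorem}
Occurrences inside one label are found in $O(N+m)$ time by ordinary string matching. For the others, we first reduce the question to one test per boundary. At most two of these tests per shift are answered individually, and the rest are answered together by counting.

\subsection{A match is decided by its edges}
Fix a shift $s$. Boundary $t\in[1..b-1]$ is \emph{active} if its \emph{split} $x=c_t-s$ lies in $[1..m-1]$. An edge $(u,v)$ at an active boundary $t$ \emph{agrees} with $Q$ if
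\[
\begin{aligned}
&\ell(u)\text{ ends with }Q[\max(1,x-k_t+1)..x],\text{ and}\\
&\ell(v)\text{ starts with }Q[x+1..\min(m,x+k_{t+1})].
\end{aligned}
\]
An active boundary is \emph{inner} if $x\ge k_t$ and $m-x\ge k_{t+1}$, and \emph{outer} otherwise.

In a semi-repeat-free graph, the string spelled by an edge determines the first node of that edge~\cite[Section 3]{RENM23}. In the next lemma the shift supplies this uniqueness.

\begin{lemma}[Characterization]\label{lem:char}
Suppose that some boundary is active for shift $s$. Then $Q$ occurs at shift $s$ if and only if every active boundary has an agreeing edge. Only the first and the last active boundary can be outer, and an inner boundary has at most one agreeing edge.
\end{lemma}
\begin{proof}
The active boundaries form an interval $[t..t']$. For $t<i\le t'$, all columns of $V^i$ lie in $[s+1..s+m]$. Hence the boundaries strictly between $t$ and $t'$ are inner. At an inner boundary, $Q$ determines both labels of an agreeing edge, and so it determines the edge.

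The edges of an occurrence at shift $s$ agree with $Q$. Conversely, choose an agreeing edge at each active boundary. For $t<i\le t'$, the edges chosen at boundaries $i-1$ and $i$ both have an endpoint in $V^i$ labeled $Q[c_{i-1}-s+1..c_i-s]$. Labels are distinct within a block, so these endpoints coincide. The chosen edges thus form a path, which spells $Q$ in columns $[s+1..s+m]$.
\end{proof}

\subsection{Testing the outer boundaries}
Here we view edges as points in the plane, as in Thachuk's hypertext index~\cite{Thachuk13}. The lemma allows elastic blocks, which we need later.

\begin{lemma}\label{lem:queries}
Given a block graph $G$ and $Q$, after $\tO(\size G)$ time the following queries take $\tO(1)$ time. Strings $T$ and $T'$ are substrings of $Q$ given by their endpoints.
\begin{enumerate}
\item Find the node of $V^t$ labeled $T$, if any.
\item Find the nodes of $V^t$ whose label starts with $T$, as a range in lexicographic order, or ends with $T$, as a range in colexicographic order.
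\item Decide whether some edge $(u,v)$ at boundary $t$ has $\ell(u)$ ending with $T$ and $\ell(v)$ starting with $T'$. Either condition may be replaced by prescribing the node.
\end{enumerate}
\end{lemma}
\begin{proof}
Concatenate $Q$ and all labels, and preprocess this string and its reverse for longest common prefix queries. Labels and substrings of $Q$ can now be compared in constant time in either order. Sort each block in both orders. Queries 1 and 2 are binary searches. Represent edge $(u,v)$ by the point formed by the colexicographic rank of $u$ and the lexicographic rank of $v$, with one point set per boundary. Query 3 is then an emptiness query for a product of two ranges.
\end{proof}
By Lemma~\ref{lem:char} there are at most $2L$ pairs of a shift and an outer boundary. Each is tested by one query of type 3, for $\tO(\size G)$ time in total.

\subsection{Counting the inner boundaries}
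Rank the proper non-empty prefixes of $Q$ colexicographically and its proper non-empty suffixes lexicographically. Associate with split $x\in[1..m-1]$ the point
\[
p_x=\big(\text{rank of }Q[1..x],\ \text{rank of }Q[x+1..m]\big).
\]
For a node $v$, let $I(v)$ be the set of ranks of the prefixes ending with $\ell(v)$, and let $J(v)$ be the set of ranks of the suffixes starting with $\ell(v)$. These are possibly empty intervals, given by the leaves below the locus of $\ell(v)$ in the prefix tree and in the suffix tree of $Q$. All of them are found in $\tO(N)$ time.

Give edge $(u,v)$ at boundary $t$ the rectangle $I(u)\times J(v)$ and the column $c_t$. This description has constant size, whatever the label lengths. Let
\begin{equation}\label{eq:count}
D[s]=\#\{\text{rectangles $R$, with column $c$} : c-s\in[1..m-1],\ p_{c-s}\in R\}.
\end{equation}
An edge is counted exactly when its boundary is inner for $s$ and the edge agrees with $Q$. By Lemma~\ref{lem:char}, all inner boundaries have an agreeing edge if and only if $D[s]$ equals the number of inner boundaries.

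To compute $D$ we combine two known techniques. The dyadic reduction from order comparisons to equalities is used in~\cite{LUW19}; see also~\cite{AF95}. The choice between enumeration and FFT is due to Abrahamson~\cite{Abrahamson87}, and Gabory~\cite{Gabory26} uses it to count the matching blocks of a GD string.

\begin{lemma}\label{lem:count}
Given $p_1,\dots,p_{m-1}$ and $r$ rectangles with columns in $[1..L]$, where $m\le L$, all values $D[0..L-m]$ can be computed in $\tO(L+r+\sqrt{Lmr})$ time.
\end{lemma}
\begin{proof}
Build a complete binary tree of height $h=\lceil\log_2m\rceil$ over the ranks. A \emph{color} is an ordered pair of its nodes. Give point $(i,j)$ the $(h+1)^2$ colors formed by an ancestor of leaf $i$ and an ancestor of leaf $j$, where a leaf counts as its own ancestor. Give rectangle $I\times J$ the at most $4h^2$ colors formed by an exclusive ancestor of $I$ and an exclusive ancestor of $J$. A point and a rectangle share exactly one color if the point lies in the rectangle, and none otherwise.

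Cut the columns into $\lceil L/m\rceil$ \emph{chunks} of at most $m$ consecutive columns. Let $X_g$ be the set of splits whose point has color $g$. Let $C_{z,g}$ be the multiset of columns of the rectangles of color $g$ in chunk $z$. Sorting produces all non-empty such collections in $\tO(m+r)$ time. Then
\[
D[s]=\sum_{z,g}\#\{(c,x)\in C_{z,g}\times X_g : c-x=s\}.
\]
For one non-empty $C_{z,g}$, we can add the contributions to $D$ by enumerating the pairs. Alternatively, we can convolve two vectors of length $m$, in $O(|C_{z,g}|)+\tO(m)$ time. We enumerate if $|C_{z,g}||X_g|\le m$ and convolve otherwise. Since $\min(a,m)\le\sqrt{am}$, the cost is
\[
\tO\Big(|C_{z,g}|+\sqrt{m\,|C_{z,g}|\,|X_g|}\Big).
\]
We have $\sum_{z,g}|C_{z,g}|\le4h^2r$ and $\sum_{z,g}|X_g|\le\lceil L/m\rceil m(h+1)^2\le 2L(h+1)^2$. By the Cauchy--Schwarz inequality, the square roots sum to $O(h^2\sqrt{Lmr})$.
\end{proof}

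\subsection{The resulting algorithm}
Algorithm~\ref{alg:main} puts these parts together. The active boundaries of a shift are located by binary search in $c_1,\dots,c_{b-1}$. Its correctness follows from Lemma~\ref{lem:char}, and its running time from Lemmas~\ref{lem:queries} and~\ref{lem:count}. Note that $\sqrt{L|E|}\le\size G$.

\begin{algorithm}
\caption{Reporting the occurrences of a pattern in a founder graph.}\label{alg:main}
\KwIn{Founder graph $G$ and pattern $Q[1..m]$}
\KwOut{All shifts at which $Q$ occurs}
Report the shifts of the occurrences inside one label\;
Build the structure of Lemma~\ref{lem:queries}\;
Compute the points $p_x$ and the rectangles $I(u)\times J(v)$, $(u,v)\in E$\;
Compute $D$ with Lemma~\ref{lem:count}\;
\For{each $s\in[0..L-m]$ having an active boundary}{
  \If{$D[s]$ equals the number of inner boundaries of $s$, and each outer boundary of $s$ has an agreeing edge}{report $s$\;}
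}
\end{algorithm}

\begin{theorem}\label{theo:main}
All occurrences of a pattern of length $m$ in a founder graph $G$ can be reported in time $\tO(\size G+\sqrt{Lm|E|})\subseteq\tO(\size G\sqrt m)$.
\end{theorem}

\begin{corollary}\label{cor:gd}
All occurrences in a GD string can be reported in time $\tO(N+\sqrt{Lm|V|})$.
\end{corollary}
\begin{proof}
A shift with an active boundary is an occurrence if and only if each block it meets has a label agreeing with $Q$ in the common columns. Give each $v\in V^t$, $t\ge2$, the rectangle $[1..m-1]\times J(v)$ and the column $c_{t-1}$. Then $D[s]$ counts the blocks contained in columns $[s+2..s+m]$ that have an agreeing label. At most two other blocks meet the shift, and we test them with query 2 of Lemma~\ref{lem:queries}.
\end{proof}

The counting step can also be delegated to the \emph{text-to-pattern Hamming distances} problem, which asks for the number of mismatches at every alignment of two ordinary strings. Thus any polynomial improvement of Abrahamson's bound carries over to founder graphs.

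\begin{corollary}\label{cor:hamming}
Suppose that text-to-pattern Hamming distances of strings of length $O(m)$ over a polynomial alphabet can be computed in $\tO(m^{1+\gamma})$ time, with $\gamma\ge0$. Then Problem~\ref{prob:main} can be solved in $\tO(\size G\,m^\gamma)$ expected time.
\end{corollary}
\begin{proof}
Consider the \emph{items} $(x,g)$ with $x\in X_g$ and $(c,g)$ with $c\in C_{z,g}$. Rectangles of the same boundary are disjoint, so all column items are distinct. Divide the column items of each chunk into batches of at most $m$. There are $\tO(\size G/m)$ batches, and we process each against all split items.

Draw an independent uniform offset in $[0..m-1]$ for each color, and move all items of that color by it. This preserves the differences $c-x$. On either side, the number of items at a position is a sum of independent indicators, one per color, with mean at most $(h+1)^2$. By the Chernoff bound, with probability at least $1/2$ all $O(m)$ positions hold $O(h^2)$ items. Redraw until this happens.

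Distribute each side into $O(h^2)$ strings of length at most $2m$, with at most one color per position. Fill the empty positions with a symbol private to that side, and pad the column strings with $2m$ such symbols at both ends. For each pair of strings, the Hamming distances give the number of equally colored items at every difference. Adding these numbers gives $D$.
\end{proof}

\section{Blocks of equal width and elastic blocks}\label{sect:variants}
We now apply the reduction to edges in a narrower class of graphs and in a wider one.

\subsection{All blocks have the same width}
In \emph{subset matching} we are given two sequences of sets $\Pi$ and $\Theta$, and we want all $j$ such that $\Pi[i]\subseteq\Theta[j+i]$ for every $i$. Cole and Hariharan~\cite{CH02} solve it deterministically in $\tO(n)$ time, where $n$ is the sum of the two lengths and of all set sizes. Ascone et al.~\cite{Ascone24} use this tool for GD strings of fixed width.

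\begin{theorem}\label{theo:equal}
If all labels have length $k$, then Problem~\ref{prob:main} can be solved in time $\tO(\size G\min(k,1+\sqrt{m/k}))\subseteq\tO(\size G\,m^{1/3})$.
\end{theorem}
\begin{proof}
Only the test for the inner boundaries changes. By sorting, give integer names to the labels and to the length-$k$ substrings of $Q$, with equal names for equal strings. Name an edge by the pair of names of its labels. Name a split $x\in[k..m-k]$ by the pair of names of $Q[x-k+1..x]$ and $Q[x+1..x+k]$.

Fix a residue $\rho$ modulo $k$. For every shift $s\equiv-\rho$, the inner boundaries are consecutive, and their splits are exactly the $x\in[k..m-k]$ with $x\equiv\rho$. Let $\Pi_\rho$ list the names of these splits as singletons; it has length at most $m/k$. Let $e_t$ be the number of edges at boundary $t$, and let $\Theta_\rho[t]$ contain those of their names that appear in $\Pi_\rho$. This set has at most $\min(e_t,m/k)$ elements. We compute it in $\tO(1+\min(e_t,m/k))$ time by looking up the smaller collection in the larger. One subset matching of $\Pi_\rho$ and $\Theta_\rho$ tests the inner boundaries of all these shifts.

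As $kb=L$, the $k$ instances take $\tO(\size G+\sum_t\min(ke_t,m))$ time together. The sum is at most $k|E|$. Using $e_t\le|V^t||V^{t+1}|$ and $|V|=N/k$, it is also at most
\[
\sum_t\sqrt{ke_tm}\le\sqrt{km}\sum_t\frac{|V^t|+|V^{t+1}|}{2}\le N\sqrt{m/k}.
\]
Finally, $\min(k,\sqrt{m/k})\le m^{1/3}$.
\end{proof}

\subsection{Only the elastic blocks are semi-repeat-free}
Call a block graph \emph{anchored} if each of its elastic blocks is semi-repeat-free. Nothing is required of the rigid blocks. We call the nodes of an occurrence other than the first and the last its \emph{middle} nodes, and we distinguish two cases.

\begin{lemma}\label{lem:rigidmiddle}
For any block graph, we can decide in $\tO(\size G\sqrt m)$ time whether $Q$ has an occurrence with all middle nodes in rigid blocks.
\end{lemma}
\begin{proof}
The case $b=1$ is ordinary string matching. Otherwise, mark the first block, the last block, and all elastic blocks. A \emph{stretch} is the subgraph from one marked block to the next, both included. The occurrences in question are exactly those inside a stretch. The sizes of the stretches sum to at most $2\size G$.

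In a stretch, pad the labels of the first block on the left, and those of the last block on the right, with a new symbol up to the longest label of their block. The result is a founder graph in which $Q$ has the same occurrences. Its number of columns is at most the unpadded label length of the stretch. If this number is less than $m$, we skip the stretch. Otherwise we run Algorithm~\ref{alg:main}.

The padding need not be written. Besides searching inside labels, the algorithm only compares substrings of $Q$ with suffixes of labels in the first block and with prefixes of labels in the last. Since $Q$ avoids the new symbol, these comparisons can use the original labels. For a label that received padding, the interval $I$ or $J$ is empty. So the time is $\tO(\sqrt m)$ times the unpadded size of the stretch.
\end{proof}

\begin{lemma}\label{lem:elasticmiddle}
For an anchored graph, we can decide in $\tO(\size G\sqrt m)$ time whether $Q$ has an occurrence with a middle node in an elastic block.
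\end{lemma}
\begin{proof}
A \emph{placement} is a pair $(v,y)$ such that $\ell(v)$ occurs in $Q$ at position $y$. It is a \emph{seed} if $v$ is in an elastic block. Suppose that $Q$ occurs in $G$ and that $(v,y)$ is a seed with $v\in V^t$. Since $V^t$ is semi-repeat-free, the occurrence must enter $V^t$ at position $y$ of $Q$. A path enters a block only once. Hence, if two seeds of one block have different positions, we answer no. The suffix tree of $Q$ detects this situation, or lists all seeds, in $\tO(N)$ time.

Otherwise, the labels of the seeds of $V^t$ are distinct prefixes of one suffix of $Q$. Their lengths are distinct, so there are at most $\sqrt{2N_t}$ of them, where $N_t$ is the total label length of $V^t$.

Extend each seed to the right through the following rigid blocks. In each block, at most one label equals the next characters of $Q$, and query 1 of Lemma~\ref{lem:queries} finds it. Stop when there is no such label or no further consecutive rigid block. Extend to the left in the same way. We call the seeds and the placements found \emph{candidates}. In an occurrence of the required kind, every middle node gives a candidate, because it is reached from the nearest middle node lying in an elastic block.

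Let $r_t$ be the number of blocks in the two maximal runs of rigid blocks next to elastic block $V^t$. Then $\sum_tr_t\le2b\le2N$. A seed of $V^t$ is extended at most $\min(m,r_t)\le\sqrt{mr_t}$ times. By the Cauchy--Schwarz inequality, the number of candidates is at most
\[
N+\sum_t\sqrt{2N_t}\sqrt{mr_t}\le N+2N\sqrt m.
\]

Draw an arc from candidate $(u,y)$ to candidate $(v,y+|\ell(u)|)$ whenever $(u,v)\in E$. If the block of $v$ is rigid, then $(u,y)$ determines $v$. If it is elastic, then all its candidates have the same position, so each edge $(u,v)$ gives at most one arc. Thus all arcs are found in $\tO(N\sqrt m+|E|)$ time.

Call $(v,y)$ \emph{initial} if $y>1$ and the label of some in-neighbor of $v$ ends with $Q[1..y-1]$. Call it \emph{final} if $y+|\ell(v)|\le m$ and the label of some out-neighbor starts with $Q[y+|\ell(v)|..m]$. Both conditions are queries of type 3. The required occurrences are exactly the paths of arcs, possibly of length zero, from an initial to a final candidate that pass through a seed. One forward and one backward graph search decide whether such a path exists.
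\end{proof}

The two lemmas cover all occurrences and give the following result.
\begin{theorem}\label{theo:anchored}
If every elastic block of a block graph $G$ is semi-repeat-free, then we can decide in $\tO(\size G\sqrt m)$ time whether a pattern of length $m$ occurs in $G$.
\end{theorem}

\section{Lower bounds}\label{sect:lower}
The \emph{combinatorial BMM conjecture} states that no combinatorial algorithm multiplies two $n\times n$ Boolean matrices in $O(n^{3-\varepsilon})$ time for a constant $\varepsilon>0$. It is equivalent to the same statement for triangle detection~\cite{VWW18}. The word ``combinatorial'' is informal: it excludes fast matrix multiplication and, as usual in pattern matching, allows the FFT. Our reductions are stated without this notion.

\subsection{Reporting encodes a Boolean matrix product}
Encoding a matrix product by the shifts of a string is an idea attributed to Indyk for Hamming distances~\cite{GU18}, and it was used for arbitrary matching relations in~\cite{DGS20}. Here the text must be binary and must list every allowed string explicitly. We meet these requirements with a short core of wide blocks surrounded by narrow ones.

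\begin{lemma}\label{lem:bmm}
Given $n\times n$ Boolean matrices $A$ and $B$, we can build in $O(n^2\log n)$ time a binary pattern and a binary GD string $G$ with $m,\size G\in O(n^2\log n)$, all edges included. The shifts at which the pattern occurs correspond one-to-one to the zero entries of $AB$, and each entry is computed from its shift in constant time.
\end{lemma}
\begin{proof}
For $a\in[0..n+1]$, let $\langle a\rangle$ consist of the $\lceil\log_2(n+2)\rceil$ bits of $a$, each followed by $\0$. Let $\cell(a)=\1\1\0\langle a\rangle$, and let $k$ be its length. In a concatenation of cells, $\1\1$ occurs only at the start of a cell. The pattern is
\[
Q=Z\,R_1\,Z\,R_2\cdots Z\,R_n\,Z,
\]
where $Z=\cell(0)^n$ and $R_i$ consists of $n$ cells. The $v$-th cell of $R_i$ is $\cell(v)$ if $A[i,v]=1$, and $\cell(n+1)$ otherwise.

For $t\in[1..2n-1]$, obtain $S_t$ from $[0..n+1]$ by deleting every $v\in[1..n]$ such that $v-t+n\in[1..n]$ and $B[v,v-t+n]=1$. From $S_n$ also delete $0$. The \emph{core} consists, for $t=1,\dots,2n-1$, of the block $\{\1\1\0\}$ followed by the block $\{\langle a\rangle:a\in S_t\}$. It has $K=(2n-1)k\le m$ columns. Put $m-K$ blocks $\{\0,\1\}$ on each side of the core. Every boundary in or next to the core has $O(n)$ edges and every other boundary has four, so the size bounds hold.

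We have $L=2m-K$. Shift $s\in[0..m-K]$ aligns the whole core with $Q[m-K-s+1..m-s]$, and the side blocks accept any characters. So the occurrences correspond to the positions of the length-$K$ substrings of $Q$ that the core spells.

Such a substring starts with $\1\1$, and hence consists of $2n-1$ whole cells. Its $n$-th cell is not $\cell(0)$, so it is the $w$-th cell of some $R_i$. Conversely, fix $(i,w)$ and take the $2n-1$ cells centered at that cell. The $t$-th of them is the $v$-th cell of $R_i$ if $v=w+t-n$ lies in $[1..n]$, and is $\cell(0)$ otherwise. Every $v\in[1..n]$ arises exactly once. The cells $\cell(0)$ appear only for $t\ne n$ and are accepted, as is $\cell(n+1)$. Since $v-t+n=w$, the core rejects the $v$-th cell of $R_i$ exactly if $A[i,v]=B[v,w]=1$. Thus the substring is spelled if and only if $(AB)[i,w]=0$.
\end{proof}

Every edge of this graph lies on a path through all blocks. Taking one such path per edge as a row gives a gapless alignment that induces the graph.

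\begin{theorem}\label{theo:bmm}
Let $\gamma\ge0$. If all occurrences in binary founder graphs, or in binary GD strings, can be reported in $\tO(\size G\,m^\gamma)$ time, then Boolean matrices can be multiplied in $\tO(n^{2+2\gamma})$ time. If only the existence of an occurrence can be decided in that time, then one can decide in $\tO(n^{2+2\gamma})$ time whether a Boolean product has a zero entry.
\end{theorem}
In particular, under the combinatorial BMM conjecture no combinatorial algorithm lowers the exponent $1/2$ in Theorem~\ref{theo:main}. Near-linear reporting by any method would give near-quadratic Boolean matrix multiplication.

\subsection{Four elastic blocks suffice for a quadratic bound}
Angrick et al.~\cite{Angrick26} exclude combinatorial $O((m|E|)^{1-\varepsilon}+N)$ time for four blocks if labels may repeat within a block. For distinct labels they need six blocks, and they leave four and five open. We store the third vertex of a triangle in a position of the pattern, as in~\cite{BGL17}, and keep the labels distinct by writing them in unary.

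\begin{theorem}\label{theo:four}
Triangle detection on $n$ vertices reduces in $O(n^2)$ time to matching a binary pattern of length $O(n)$ in a block graph of size $O(n^2)$ with four blocks, or with five. Every occurrence meets all blocks.
\end{theorem}
\begin{proof}
Let the vertices be $[1..n]$. Take $V^1=\{\1\0^p\}$ and $V^4=\{\0^p\1\}$ for $p\in[1..2n-1]$, and $V^2=V^3=\{\0^i:i\in[1..n]\}$. For every ordered pair $(i,j)$ of adjacent vertices, add these edges at boundaries $1$, $2$, and $3$, respectively:
\[
\1\0^{n+i-j}\to\0^j,\qquad \0^i\to\0^j,\qquad \0^i\to\0^{2n+1-i-j}\1.
\]
Paths through all blocks correspond to walks $r,i,j,r'$ and spell $\1\0^{3n+1+r-r'}\1$. The pattern $\1\0^{3n+1}\1$ can occur only on such a path, and it does exactly if $r=r'$. For five blocks, append a block $\{\1\}$ joined to all of $V^4$, and append $\1$ to the pattern.
\end{proof}
Without the semi-repeat-free hypothesis of Theorem~\ref{theo:anchored}, even time $O(\size G\,m^{1-\varepsilon})$ would therefore give truly subcubic triangle detection.

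\subsection{Indexing does not save a power of the pattern length}
In Orthogonal Vectors (OV) we are given sets $X,Y\subseteq\{0,1\}^d$ of $n$ vectors each, and we ask whether $x\cdot y=0$ for some $x\in X$ and $y\in Y$. OVH states that for every $\varepsilon>0$ there is a $c$ such that OV with $d=c\log n$ has no $O(n^{2-\varepsilon})$-time algorithm. It follows from the Strong Exponential Time Hypothesis~\cite{Williams05}.

GD strings can be indexed for $O(bm)$-time queries~\cite{Gabory26}, and the exponent of $b$ cannot be lowered under OVH~\cite{Gibney20,Gabory26}. For the exponent of $m$, the difficulty is the additive term $m$ needed to read the query. We let the offset of a match select one of many indexed vectors, as it selects a vertex in the clique reductions of~\cite{BGL17,Gabory26}. The division into small instances follows~\cite{EMT23}.

\begin{theorem}\label{theo:index}
Under OVH, for no constants $\alpha$ and $\beta<1$ can binary GD strings be indexed in polynomial time to decide occurrence in $O(b^\alpha m^\beta+m)$ time. The same holds for founder graphs and for elastic-degenerate strings with $b$ segments.
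\end{theorem}
\begin{proof}
For vectors $x_1,\dots,x_q$ we build a \emph{gadget} of $d$ blocks of width $q+3$. Its $i$-th block has the labels
\[
\0^j\,\1\,z\,\0^{q+1-j}\qquad\text{for } j\in[1..q] \text{ and } z\in\{0,1\}\text{ with }z\cdot x_j[i]=0.
\]
A set of $gq$ vectors is represented by $g$ gadgets, each followed by the separator block $\{\0^{q+3}\}$. Vector $y$ is represented by $Q_y=\prod_{i=1}^d(\0\,\1\,y[i]\,\0^q)$.

If $x_j\cdot y=0$ in some gadget, choose the labels with this $j$ and $z=y[i]$. Together with the next separator they spell a string starting with $\0^{j-1}Q_y$.

Conversely, suppose that $Q_y$ occurs. Its $d$ maximal runs of ones are flanked by zeros, so they are maximal runs in the text. Each label of a gadget starts and ends with $\0$ and contains exactly one run, while separators contain none. The runs of $Q_y$ start $q+3$ positions apart. They therefore lie at the same offset in $d$ consecutive non-separator blocks, which form one gadget. The labels used share their index $j$, and the run lengths give $z=y[i]$. Hence $x_j\cdot y=0$.

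We have $b=g(d+1)$ and $m=d(q+3)$, and the size is $O(gdq^2)$ even with explicit edges. Suppose that the index exists and is built in time $O(\size G^a)$. We may assume $a,\alpha\ge1$ and $\beta\ge0$. Set
\[
q=\lceil n^{1/(6a)}\rceil,\qquad g=\lceil q^{(1-\beta)/\alpha}\rceil\le q.
\]
Divide $X$ into $O(n/(gq))$ sets of $gq$ vectors, repeating a vector to fill the last one, and index each set. For $d=O(\log n)$ this takes $\tO(n\cdot q^{3a})=\tO(n^{3/2})$ time. Query every index with every $Q_y$. One query costs $\tO(g^\alpha q^\beta+q)=\tO(q)$, so all queries cost $\tO(n^2/g)$. Since $g$ is at least a positive power of $n$ that depends only on $a$, $\alpha$, and $\beta$, this contradicts OVH. The last claim holds because a GD string is a special case of both other classes.
\end{proof}

\section{Discussion}\label{sect:discussion}
We showed that founder graphs can be searched in strongly subquadratic time with no assumption on repeats (Theorem~\ref{theo:main}). Up to polylogarithmic factors, reporting is no harder than text-to-pattern Hamming distances (Corollary~\ref{cor:hamming}), and it is at least as hard as Boolean matrix multiplication (Theorem~\ref{theo:bmm}). The semi-repeat-free property can thus be confined to the elastic blocks (Theorem~\ref{theo:anchored}), where it cannot simply be dropped (Theorem~\ref{theo:four}). The linear query time of~\cite{RENM23}, on the other hand, does not survive its removal from the rigid blocks (Theorem~\ref{theo:index}).

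The instances of Lemma~\ref{lem:bmm} use blocks of different widths. Theorem~\ref{theo:equal} shows that equal widths allow a smaller exponent, but we have no lower bound for them.
\begin{problem}[Matching with equal widths]
Can Problem~\ref{prob:main} be solved in $\tO(\size G)$ time when all labels have the same, arbitrarily large, length?
\end{problem}

Our results fall short of a complete classification in two further respects:
\begin{itemize}
\item The exponent $1/2$ is conditionally optimal only for combinatorial algorithms. We do not determine the exponent attainable with fast matrix multiplication.
\item The reduction from the full matrix product concerns reporting. For deciding whether any occurrence exists, we obtain only the hardness of finding a zero in a Boolean product. We know neither a truly subcubic combinatorial algorithm for that problem nor a reduction to it from triangle detection.
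\end{itemize}

\end{document}
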